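\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[centering,margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\dol}[1]{\overline{\overline{#1}}}
\newcommand{\wt}{\widetilde}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
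\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}

\begin{document}

\title{Kac-Moody Cluster Ensembles from a Single Word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Williams's theorem that the simply-connected and adjoint forms of a double Bruhat cell in a symmetrizable Kac-Moody group form a cluster ensemble. This includes the statement, conjectured by Berenstein, Fomin, and Zelevinsky, that the coordinate ring of the cell is an upper cluster algebra. The proof works with one double reduced word and never compares it with another. Both the Chamber Ansatz and the exchange relations come from telescoping a $2\times 2$ computation along this word, and the coordinate ring is then identified by division in a polynomial ring.
\end{abstract}

\maketitle

\section{Introduction}

Double Bruhat cells supplied some of the first examples in the theory of cluster algebras. Fomin and Zelevinsky parametrized the cells of a semisimple group by products of root subgroups, and showed that the parameters are Laurent monomials in certain generalized minors, evaluated after a twist \cite{FZ99}. This formula is the generalized Chamber Ansatz. Berenstein, Fomin, and Zelevinsky proved that the minors form a seed for an upper cluster algebra structure on the coordinate ring, and conjectured the same for Kac-Moody groups \cite{BFZ05}. On the adjoint form of the cell, Fock and Goncharov found $\CX$-coordinates governed by the same exchange matrix \cite{FG06}. Williams proved the conjecture and joined the two pictures \cite{Wil13a}: for every symmetrizable Kac-Moody group the two forms of the cell make up a cluster ensemble, whose ensemble map is given by the twist. Our purpose is to give a short proof of his theorem in full (see Theorem~\ref{thm:main}).

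The hard part concerns the seeds adjacent to the initial one. Their new cluster variables are defined as quotients. It is not evident that these are regular, or that the adjacent clusters are coordinates on tori inside the cell. Following \cite{Zel00,BFZ05}, Williams treats regularity in four cases for words of a special shape, and transports it to other words by exchanging adjacent letters. This uses the theorem of Kac and Peterson that the ring of strongly regular functions on the group is factorial \cite{KP83}. The adjacent tori need a second case analysis, a rank two computation, and a description of the closure of the cell. The Chamber Ansatz is also proved first for special words, by way of unipotent groups and unipotent cells.

Other routes have been found since. The closest to ours is that of Shen and Weng \cite{SW21}, who construct cluster ensembles on double Bott-Samelson cells, a class of configuration spaces of flags that includes the Kac-Moody double Bruhat cells. Their seeds are indexed by triangulations and related by flips. Goodearl and Yakimov obtain cluster structures on many Poisson polynomial algebras by comparing the prime elements attached to different orderings of the variables \cite{GY23}; the resulting exchange matrices are matched with those of \cite{BFZ05} in \cite{LLM26}. In finite type there are also constructions for braid varieties, using weaves \cite{CGGLSS25} or braid moves and deletion-contraction \cite{GLSB}. These works prove more in other directions, but each relies on moving between different words, orderings, or diagrams. The results of \cite{BY25} on Kac-Moody Richardson varieties take the case of double Bruhat cells as an input.

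Our proof never changes the word. We describe the cell by a sequence of group elements $g_0,\dots,g_m$, in which $g_l$ is obtained from $g_{l-1}$ by multiplying on the left or right by an element of a root $SL_2$ depending on a new variable $z_l$. The cluster variable $A_l$ is a principal minor of $g_l$ and is linear in $z_l$. Three observations then suffice. First, comparing the Gaussian factorizations of $g_{l-1}$ and $g_l$ gives one factor of the Chamber Ansatz. Second, modulo $A_k$ a certain $2\times2$ matrix of minors of $g_l$ has a zero in its corner, and following one off-diagonal entry as $l$ increases shows that $A_k$ divides its exchange binomial. Third, the quotient is again linear in one of the variables, so one can solve for all the $z_l$ in each adjacent cluster. The second observation (Proposition~\ref{prop:exchange}) is the main point, and we have not seen it elsewhere. Together with the third it replaces all the analysis of adjacent seeds described above.

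Several ingredients are borrowed. The $z_l$ are the usual Bott-Samelson coordinates, as in \cite{EL21,SW21,GLSB}, and reading factorization parameters from a chain of flags goes back at least to \cite{MR04}. Sequences of primes, each linear in a new variable, are central to \cite{GY23}. The determinantal identity and the inverse of the twist come from \cite{FZ99}, and the decomposition of the exchange matrix into contributions of letters comes from \cite{FG06}. Our use of unique factorization is the starfish argument \cite{BFZ05,GLS13,FWZ}. The passage from the $\CA$-space to the $\CX$-space and the Poisson computation follow the plan of \cite{Wil13a}. We quote without proof only the basic structure theory of Kac-Moody groups, the existence of the Poisson structures named in the theorem, and the general upper bound theorem of \cite{BFZ05}.

Section~\ref{sec:groups} fixes notation and collects the rank one facts we need. Section~\ref{sec:coords} introduces the polynomial coordinates and proves the Chamber Ansatz. Section~\ref{sec:cluster} states the main theorem and proves its three parts.

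\section{Kac-Moody Groups and Their Minors}\label{sec:groups}

\subsection{Root Data and Groups}

Our conventions are those of \cite{Wil13a}. Let $C$ be an $r\times r$ generalized Cartan matrix and $d_1,\dots,d_r$ positive integers with $d_iC_{ij}=d_jC_{ji}$. Let $G$ be the associated simply-connected minimal Kac-Moody group over $\BC$, regarded as an ind-group \cite{Kum02}. It has Weyl group $W$ and Borel subgroups $B_\pm=HN_\pm$, where the torus $H$ has dimension $\wt r=2r-\operatorname{rank}C$. Fix a basis $\om_1,\dots,\om_{\wt r}$ of characters of $H$ whose dual basis $\al_1^\vee,\dots,\al_{\wt r}^\vee$ begins with the simple coroots. We write $a^\la$ and $t^{\la^\vee}$ for the values of characters and cocharacters.

Writing the simple roots as $\al_j=\sum_{i\le\wt r}C_{ij}\om_i$ defines $C_{ij}$ for $j\le r<i$. Put $d_i=\operatorname{lcm}(d_1,\dots,d_r)$ for $i>r$, and complete $C$ to an $\wt r\times\wt r$ integer matrix by requiring $d_iC_{ij}=d_jC_{ji}$ for all $i,j$, and $C_{ij}=0$ for $i,j>r$. The completed matrix is nondegenerate.\footnote{Its symmetrization has the form $\left(\begin{smallmatrix}S&F^T\\F&0\end{smallmatrix}\right)$, and $F$ is bijective on $\ker S$ because the simple roots are independent. If $Sa+F^Tb=0$ and $Fa=0$, pairing with $\ker S$ gives $b=0$, and then $a=0$.} Define $\al_j=\sum_iC_{ij}\om_i$ for all $j\le\wt r$. The common kernel of the $\al_j$ is a finite central subgroup of $G$, and $\pi:G\to G_\Ad$ denotes the quotient by it. The cocharacters $\om_j^\vee$ of $\pi(H)$ dual to the $\al_j$ satisfy $\al_i^\vee=\sum_jC_{ij}\om_j^\vee$.

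For $i\le r$ let $\varphi_i:SL_2\to G$ be the root homomorphism, and put
\[
x_i(t)=\varphi_i\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad
x_{-i}(t)=\varphi_i\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad
\ol{s_i}=\varphi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\be_i(z)=\varphi_i\begin{pmatrix}z&1\\-1&0\end{pmatrix}.
\]
Thus $\be_i(z)=x_i(-z)\ol{s_i}^{-1}=\ol{s_i}^{-1}x_{-i}(z)$. Multiplying the $\ol{s_i}$, or their inverses, along a reduced word for $w$ gives representatives $\ol w$ and $\dol w=\ol{w^{-1}}^{\,-1}$.

We use the antiautomorphism $g\mapsto g^T$ that fixes $H$ pointwise and the automorphism $g\mapsto g^\theta$ that inverts $H$, each of which exchanges $x_i(t)$ and $x_{-i}(t)$. They are commuting biregular involutions, both send $\ol{s_i}$ to $\ol{s_i}^{-1}$, and their composite is denoted $\iota$.

\subsection{Bruhat Cells}

For a representative $\dot w$ of $w\in W$ put $S(\dot w)=N_+\dot w\cap\dot wN_-$. The following facts are standard; see \cite[Sections 6.1, 7.4]{Kum02} and \cite[Section 5.2]{GLS11}. All the identifications are isomorphisms of ind-varieties.

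\begin{prop}\label{prop:standard}
\begin{enumerate}
\item Multiplication identifies $N_-\times H\times N_+$ with an open subset $G_0\subset G$. We write $g=[g]_-[g]_0[g]_+$ for $g\in G_0$.
\item Multiplication identifies $S(\dot w)\times B_+$ with $B_+\dot wB_+$, each of $B_-\times S(\dot w)$ and $N_-\times S(\dot w)\times H$ with $B_-\dot wB_-$, and $N_-\times S(\dot w)$ with $N_-\dot wN_-$.
\item If $w=s_{j_1}\cdots s_{j_n}$ is reduced, then $(z_1,\dots,z_n)\mapsto\be_{j_1}(z_1)\cdots\be_{j_n}(z_n)$ identifies $\BC^n$ with $S(\dol w)$.
\end{enumerate}
\end{prop}

The \emph{double Bruhat cell} of $u,v\in W$ is $G^{u,v}=B_+\ol uB_+\cap B_-\ol vB_-$. Its image in $G_\Ad$ is $G^{u,v}_\Ad$.

\subsection{Generalized Minors}

Let $\xi_j$ be a highest weight vector of the irreducible module $L(\om_j)$. This module has a symmetric form with $\langle\xi_j|\xi_j\rangle=1$ for which $g^T$ is adjoint to $g$. The \emph{principal} and \emph{generalized minors} are
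\[
\De^{\om_j}(g)=\langle\xi_j|g\xi_j\rangle,\qquad \De^{\om_j}_{w,w'}(g)=\De^{\om_j}(\ol w^{-1}g\ol{w'}).
\]
The function $\De^{\om_j}$ is invariant under $N_-$ on the left and $N_+$ on the right, and equals $[g]_0^{\om_j}$ on $G_0$. It is invariant on both sides under $\varphi_i(SL_2)$ for $i\ne j$, since this group fixes $\xi_j$. The set $G_0$ is the locus where no principal minor vanishes \cite[Section 7.2]{GLS11}.

For $i\le r$ the vectors $\xi_i$ and $\xi_i'=\ol{s_i}\xi_i$ are orthonormal, and we put
\[
\rho_i(g)=\begin{pmatrix}\langle\xi_i|g\xi_i\rangle&\langle\xi_i|g\xi'_i\rangle\\ \langle\xi'_i|g\xi_i\rangle&\langle\xi'_i|g\xi'_i\rangle\end{pmatrix}.
\]
Part (3) of the next lemma is the identity of \cite[Theorem 1.17]{FZ99}.

\begin{lemma}\label{lem:rho}
Let $1\le i\le r$, $g\in G$, and $s\in SL_2$.
\begin{enumerate}
\item $\rho_i(g\varphi_i(s))=\rho_i(g)s$ and $\rho_i(\varphi_i(s)g)=s\rho_i(g)$.
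\item For $j\neq i$, multiplying $g$ by $\varphi_j(s)$ on the right preserves the first column of $\rho_i(g)$, and multiplying on the left preserves the first row.
\item If $g\in G_0$, then $\det\rho_i(g)=[g]_0^{2\om_i-\al_i}=\prod_{j\ne i}\De^{\om_j}(g)^{-C_{ji}}$, with $j$ running up to $\wt r$.
\item If $g\in N_-\cap N_+a\,\ol{s_i}\,a'N_+$ with $a,a'\in H$, then $g=x_{-i}(t)$ with $t=a^{\om_i-\al_i}(a')^{\om_i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The span of $\xi_i$ and $\xi_i'$ is the standard representation of $\varphi_i(SL_2)$, which gives (1). Part (2) holds because $\varphi_j(SL_2)$ fixes $\xi_i$. The span is also stable under $B_+$, with $N_+$ acting by upper unitriangular matrices and $H$ by the weights $\om_i$ and $\om_i-\al_i$. Hence $\rho_i(g)=\rho_i([g]_-^T)^T\rho_i([g]_0)\rho_i([g]_+)$ on $G_0$, which gives (3).

In (4) we have $g\in B_+\ol{s_i}B_+\subset\varphi_i(SL_2)B_+$ and $\De^{\om_i}(g)=1$. So $g\in x_{-i}(t)B_+$ for some $t$, and $g\in N_-$ forces $g=x_{-i}(t)$. Now compare lower left entries of $\rho_i(g)$, using that $\rho_i$ is multiplicative on the group generated by $B_+$ and $\varphi_i(SL_2)$.
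\end{proof}

\section{Coordinates Attached to a Word}\label{sec:coords}

A double reduced word gives a family of minors on $G^{u,v}$ and a parametrization of $G_\Ad^{u,v}$. In this section we write the minors in polynomial coordinates, and use these to show that the twist relates the two structures by a monomial map.

\subsection{Words, Minors, and Coweight Coordinates}

Fix $u,v\in W$ and a \emph{double reduced word} $\bi=(i_1,\dots,i_m)$, that is, a shuffle of a reduced word for $u$ in the letters $-1,\dots,-r$ with one for $v$ in the letters $1,\dots,r$. Let $\ep_l$ be the sign of $i_l$. Put $I=\{-\wt r,\dots,-1\}\cup\{1,\dots,m\}$, and $i_k=k$ for $k<0$. For $k\in I$ let $k^+$ be the next index $l\in I$ with $|i_l|=|i_k|$, or $m+1$ if there is none. For $l>0$ define $l^-\in I$ by $(l^-)^+=l$. A condition in square brackets stands for $1$ if it holds and $0$ otherwise.

Let $u_{\le k}$ be the product of the $s_{|i_l|}$ over the negative letters in positions $1\le l\le k$, in increasing order of $l$. Let $v_{>k}$ be the product of the $s_{i_l}$ over the positive letters in positions $l>k$, in decreasing order of $l$.

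\begin{defn}\label{def:coords}
For $k\in I$ let $A_k$ be the restriction of $\De^{\om_{|i_k|}}_{u_{\le k},v_{>k}}$ to $G^{u,v}$. Let $\CX_\bi=(\BC^*)^I$ with coordinates $X_k$, and define $x_\bi:\CX_\bi\to G_\Ad$ by
\[
x_\bi(X)=X_{-\wt r}^{\om_{\wt r}^\vee}\cdots X_{-1}^{\om_1^\vee}\;x_{i_1}(1)X_1^{\om^\vee_{|i_1|}}\cdots x_{i_m}(1)X_m^{\om^\vee_{|i_m|}}.
\]
\end{defn}

All the combinatorics will be carried by two arrays. For $k\in I$ and $1\le l\le m$ put
\[
\eta_{kl}=\tfrac12[l=k]+[k<l<k^+]+\tfrac12[l=k^+],\qquad
\kappa_{kl}=\ep_l\bigl([l=k^+]-[l=k]\bigr).
\]
Note that $\kappa_{kl}=0$ unless $|i_k|=|i_l|$.

For $\ep=\pm1$ and $P,Q\in\BC^*$ put $\gamma_{\ep i}(P,Q)=x_{\ep i}(P^\ep Q)P^{\al_i^\vee}$. This is the image under $\varphi_i$ of the triangular matrix with diagonal $(P,P^{-1})$ and off-diagonal entry $Q$, upper or lower according to $\ep$.

\begin{lemma}\label{lem:nu}
For $a,a'\in H$ we have $\pi\bigl(a\,\gamma_{i_1}(P_1,Q_1)\cdots\gamma_{i_m}(P_m,Q_m)\,a'\bigr)=x_\bi(X)$, where
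\begin{equation}\label{eq:nu}
X_j=a^{[j<0]\al_{|i_j|}}\,(a')^{[j^+>m]\al_{|i_j|}}\prod_{l=1}^mP_l^{C_{|i_l|,|i_j|}\eta_{jl}}Q_l^{\kappa_{jl}}.
\end{equation}
\end{lemma}
\begin{proof}
In $G_\Ad$ we have $a=\prod_j(a^{\al_j})^{\om_j^\vee}$, likewise for $a'$, and
\[
\gamma_{\ep i}(P,Q)=(PQ^\ep)^{\om_i^\vee}\,x_{\ep i}(1)\,(PQ^{-\ep})^{\om_i^\vee}\prod_{j\ne i}(P^{C_{ij}})^{\om_j^\vee}.
\]
Since $t^{\om_j^\vee}$ commutes with $x_{\pm i}(1)$ for $i\ne j$, the factors $t^{\om^\vee_{|i_k|}}$ lying between the letters $k$ and $k^+$ can be collected into one, for each $k\in I$.
\end{proof}

\subsection{The Twist}

By Proposition~\ref{prop:standard}, each $x\in G^{u,v}$ determines $\hat u\in S(\ol u)$ and $\hat v\in S(\dol v)$ with $x\in\hat uB_+\cap B_-\hat v$. Explicitly, $\hat u=\ol u[\ol u^{-1}x]_-$ and $\hat v=[x\ol{v^{-1}}]_+\dol v$. The \emph{twist} of \cite{FZ99,Wil13a} is
\[
\zeta^{u,v}(x)=\bigl([\ol u^{-1}x]_-^{-1}\,\ol u^{-1}x\ol{v^{-1}}\,[x\ol{v^{-1}}]_+^{-1}\bigr)^\theta=(\hat u^{-1}x\hat v^{-1})^\theta.
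\]

\begin{prop}\label{prop:twist}
The map $\tau=\iota\circ\zeta^{u,v}:x\mapsto(\hat u^{-1}x\hat v^{-1})^T$ is an automorphism of $G^{u,v}$.
\end{prop}
\begin{proof}
The antiautomorphism $g^*=(g^{-1})^\theta$ exchanges $N_+$ and $N_-$ and fixes each $\ol{s_i}$, so $\hat u^*\in S(\ol{u^{-1}})$ and $\hat v^*\in S(\dol{v^{-1}})$. The element $x'=\zeta^{u,v}(x)=\hat u^*x^\theta\hat v^*$ lies in $\hat u^*B_+\cap B_-\hat v^*$. Hence $x'\in G^{u^{-1},v^{-1}}$ and $\zeta^{u^{-1},v^{-1}}(x')=(x^\theta)^\theta=x$. By symmetry $\zeta^{u,v}$ is an isomorphism onto $G^{u^{-1},v^{-1}}$, which $\iota$ carries back to $G^{u,v}$.
\end{proof}

\subsection{Polynomial Coordinates}

For $(h,z)\in H\times\BC^m$ put $U_0=V_0=1$ and
\[
(U_l,V_l)=\begin{cases}(U_{l-1},\,V_{l-1}\be_i(z_l))&i_l=i>0,\\ (\be_i(z_l)U_{l-1},\,V_{l-1})&i_l=-i<0,\end{cases}
\qquad g_l=U_lhV_l.
\]
By Proposition~\ref{prop:standard}(3), $z\mapsto(U_m,V_m)$ identifies $\BC^m$ with $S(\ol u^{-1})\times S(\dol v)$. Let $Y\subset H\times\BC^m$ be the open set where $g_m\in G_0$.

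\begin{prop}\label{prop:model}
There is an isomorphism $G^{u,v}\cong Y$ under which $A_{-j}=h^{\om_j}$, $A_l=\De^{\om_{|i_l|}}(g_l)$ for $l>0$, and
\begin{equation}\label{eq:phi}
\tau(x)^T=[g_m]_-^{-1}U_mh.
\end{equation}
\end{prop}
\begin{proof}
The element $y=[g_m]_-^{-1}U_mh=[g_m]_0[g_m]_+V_m^{-1}$ lies in $B_-\ol u^{-1}B_-\cap B_+\ol v^{-1}B_+=(G^{u,v})^T$. Conversely, any $y$ in this set can be written uniquely as $nUh$ with $n\in N_-$, $U\in S(\ol u^{-1})$, $h\in H$, and there is a unique $V\in S(\dol v)$ with $yV\in B_+$. These depend regularly on $y$, and $UhV=n^{-1}(yV)$ lies in $G_0$ with $[UhV]_-=n^{-1}$. Thus $\phi:(h,z)\mapsto y^T$ is an isomorphism $Y\to G^{u,v}$. We show that $\phi^{-1}\circ\tau$ has the stated properties.

Write $x\in G^{u,v}$ as $nh\hat v$ with $n\in N_-$ and $h\in H$. Choose the $z_l$ with $\ep_l=1$ so that $V_m=\hat v$. Since $\ol{s_i}^{-1}N_-\subset N_-\be_i(\BC)$, we can choose the remaining $z_l$ one at a time so that $\ol{u_{\le l}}^{-1}n\in N_-U_l$ for all $l$. Also $V_l^{-1}V_m\in N_+\ol{v_{>l}}^{-1}$ by Proposition~\ref{prop:standard}(3). Therefore
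\[
\ol{u_{\le l}}^{-1}\,x\,\ol{v_{>l}}\in N_-g_lN_+\qquad(0\le l\le m),
\]
which gives the formulas for the minors. Moreover $\ol u^{-1}x\in N_-g_m$, so $g_m\in G_0$ and $\hat u^{-1}x=[g_m]_-^{-1}g_m$. Multiplying by $\hat v^{-1}$ gives \eqref{eq:phi}, that is, $(h,z)=\phi^{-1}(\tau(x))$.
\end{proof}

From now on we identify $G^{u,v}$ with $Y$. Let $R_l=\BC[H][z_1,\dots,z_l]$ and $R=R_m$. These rings are factorial, the $A_k$ lie in $R$, and those with $k<0$ are units. By the invariance of principal minors,
\begin{equation}\label{eq:constant}
\De^{\om_{|i_k|}}(g_l)=A_k\qquad\text{for }k\le l<k^+,\ l\geq 0.
\end{equation}
In particular $G^{u,v}$ is affine, with
\begin{equation}\label{eq:ring}
\BC[G^{u,v}]=R[A_k^{-1}:k^+>m].
\end{equation}
Let $Y^\circ\subset Y$ be the set where no $A_k$ vanishes, or equivalently where every $g_l$ lies in $G_0$. For $i\le r$ and $0\le l\le m$ put
\[
D_{i,l}=\prod_{j\ne i}\De^{\om_j}(g_l)^{-C_{ji}}\in R_l.
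\]
This is a Laurent monomial in the $A_k$ with $k\le l$ and $|i_k|\ne i$. Negative exponents can occur only when $|i_k|>r$, and then $A_k$ is a unit.

\begin{prop}\label{prop:primes}
\begin{enumerate}
\item For $l>0$ we have $A_l=A_{l^-}z_l+f_l$ with $f_l\in R_{l-1}$.
\item The $A_k$, $k\in I$, identify $Y^\circ$ with $(\BC^*)^I$.
\item The identity $\det\rho_i(g_l)=D_{i,l}$ holds in $R$.
\item The elements $A_1,\dots,A_m$ are pairwise nonassociate primes of $R$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $i=|i_l|$. Lemma~\ref{lem:rho}(1) gives (1), where $f_l$ is, up to sign, an off-diagonal entry of $\rho_i(g_{l-1})$. Solving successively for $z_1,\dots,z_m$ gives (2). Part (3) holds on the dense set $Y^\circ$ by Lemma~\ref{lem:rho}(3).

Since $A_l\in R_l\setminus R_{l-1}$, no two of $A_1,\dots,A_m$ are associate. We show by induction that $A_l$ is prime, for which it suffices that its two coefficients in (1) are coprime. This is clear if $l^-<0$. Otherwise $A_{l^-}$ is a prime not dividing $D_{i,l-1}$. It is the upper left entry of $\rho_i(g_{l-1})$, so by (3) it divides neither off-diagonal entry.
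\end{proof}

\subsection{The Chamber Ansatz}

Fix $x\in Y^\circ$ and choose a square root of each number $A_k=A_k(x)$. Half-integer powers of monomials are always formed with these choices. By \eqref{eq:constant},
\[
h_l:=[g_l]_0=\prod_{k\le l<k^+}A_k^{\al^\vee_{|i_k|}},
\]
so our choices also determine $h_l^{1/2}\in H$. For $1\le l\le m$ put
\begin{equation}\label{eq:PQ}
P_l=\Bigl(\frac{A_{l^-}}{A_l}\Bigr)^{\ep_l/2}=\prod_{k\in I}A_k^{\kappa_{kl}/2},\qquad
Q_l=\Bigl(\frac{D_{|i_l|,l}}{A_{l^-}A_l}\Bigr)^{1/2}=\prod_{k\in I}A_k^{-C_{|i_k|,|i_l|}\eta_{kl}/2}.
\end{equation}
The square roots let us treat letters of both signs with one formula.

\begin{thm}\label{thm:ansatz}
For $x\in Y^\circ$ we have $\tau(x)=h_0^{1/2}\,\gamma_{i_1}(P_1,Q_1)\cdots\gamma_{i_m}(P_m,Q_m)\,h_m^{1/2}$.
\end{thm}
\begin{proof}
Put
\[
y_l=[g_l]_-^{-1}U_lh=h_l[g_l]_+V_l^{-1},\qquad c_l=y_ly_{l-1}^{-1}.
\]
Then $y_0=h_0$, so $\tau(x)=h_0c_1^T\cdots c_m^T$ by \eqref{eq:phi}. Fix $l$, and write $i=|i_l|$, $\ep=\ep_l$, and $D=D_{i,l}=D_{i,l-1}$. We compute $c_l$ from both expressions for $y_l$.

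If $\ep=1$, they give $c_l\in N_-\cap N_+h_l\ol{s_i}h_{l-1}^{-1}N_+$. If $\ep=-1$, they give $c_l\in N_-\ol{s_i}^{-1}N_-\cap h_lN_+h_{l-1}^{-1}$, so that $h_{l-1}c_l^Th_l^{-1}\in N_-\cap N_+h_{l-1}\ol{s_i}h_l^{-1}N_+$. In either case Lemma~\ref{lem:rho}(4) applies with $t=D/(A_{l^-}A_l)$, because $h_l^{2\om_i-\al_i}=h_{l-1}^{2\om_i-\al_i}=D$. Thus $c_l^T$ equals $x_i(t)$ or $h_{l-1}^{-1}x_{-i}(t)h_l$, respectively. As $h_{l-1}^{\al_i/2}t=D^{1/2}/A_l=P_l^\ep Q_l$, we obtain
\[
h_{l-1}^{1/2}c_l^Th_l^{-1/2}=h_{l-1}^{\ep/2}\,x_{\ep i}(t)\,h_l^{-\ep/2}=x_{\ep i}(P_l^\ep Q_l)P_l^{\al_i^\vee}=\gamma_{i_l}(P_l,Q_l).
\]
Take the product over $l$.
\end{proof}

\subsection{The Exchange Matrix}

The following $I\times I$ matrices are those of \cite{Wil13a}:
\begin{align*}
b_{jk}&=\tfrac12C_{|i_k|,|i_j|}\Bigl(\ep_j[j=k^+]-\ep_k[j^+=k]\\
&\qquad+\ep_j[k<j<k^+][j>0]-\ep_{j^+}[k<j^+<k^+][j^+\le m]\\
&\qquad-\ep_k[j<k<j^+][k>0]+\ep_{k^+}[j<k^+<j^+][k^+\le m]\Bigr),\\
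M_{jk}&=\tfrac12C_{|i_k|,|i_j|}\bigl([j^+,k^+>m]+[j,k<0]\bigr).
\end{align*}
We write $B=(b_{jk})$ and $\wt B=B+M=(\wt b_{jk})$.

\begin{lemma}\label{lem:B}
The matrix $\wt B$ has integer entries, and
\begin{equation}\label{eq:B}
b_{jk}=\tfrac12C_{|i_k|,|i_j|}\sum_{l=1}^m(\eta_{jl}\kappa_{kl}-\kappa_{jl}\eta_{kl}).
\end{equation}
\end{lemma}
\begin{proof}
Both sides of \eqref{eq:B} vanish for $j=k$. For $j\ne k$, only $l=k$ and $l=k^+$ contribute to $\sum_l\eta_{jl}\kappa_{kl}$, which equals
\[
\tfrac12\ep_j[j=k^+]-\tfrac12\ep_k[j^+=k]-\ep_k[j<k<j^+][k>0]+\ep_{k^+}[j<k^+<j^+][k^+\le m].
\]
Antisymmetrizing in $j$ and $k$ gives \eqref{eq:B}.

If $|i_j|=|i_k|$, integrality is clear because $C_{|i_k|,|i_j|}$ is even. Otherwise the first two terms of $b_{jk}$ vanish, and six terms of $\wt b_{jk}$ remain. If the real intervals $(\max(j,0),j^+)$ and $(\max(k,0),k^+)$ are disjoint, all six vanish. If they meet, the conditions of exactly two terms hold, one for each end of the intersection, and $\wt b_{jk}=\frac12C_{|i_k|,|i_j|}(\pm1\pm1)$.
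\end{proof}

\begin{prop}\label{prop:XA}
Let $p_G=\pi\circ\tau:G^{u,v}\to G^{u,v}_\Ad$. For $x\in Y^\circ$ we have $p_G(x)=x_\bi(X)$ with $X_j=\prod_{k\in I}A_k(x)^{\wt b_{jk}}$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:ansatz} and Lemma~\ref{lem:nu}, we must substitute $a=h_0^{1/2}$, $a'=h_m^{1/2}$, and \eqref{eq:PQ} into \eqref{eq:nu}. The factors $a$ and $a'$ contribute $M_{jk}$ to the exponent of $A_k$ in $X_j$. The others contribute
\[
\tfrac12\sum_l\bigl(C_{|i_l|,|i_j|}\eta_{jl}\kappa_{kl}-C_{|i_k|,|i_l|}\kappa_{jl}\eta_{kl}\bigr).
\]
We may replace $|i_l|$ by $|i_k|$ in the first term and by $|i_j|$ in the second, so this is $b_{jk}$ by \eqref{eq:B}.
\end{proof}

\section{Cluster Structures on Double Bruhat Cells}\label{sec:cluster}

We now interpret $B$ as an exchange matrix. After recalling the definitions we state the main theorem, and then treat in turn the $\CA$-space, the $\CX$-space, and the Poisson bracket.

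\subsection{Cluster Ensembles}

A \emph{seed} $\Si=(I,I_0,B,d)$ consists of a finite set $I$, a subset $I_0$ of frozen indices, positive integers $d_j$, and a rational matrix $B$ that is integral outside $I_0\times I_0$ and satisfies $b_{jk}d_k=-b_{kj}d_j$. It has two complex tori $\CA_\Si$ and $\CX_\Si$, with coordinates $A_j$ and $X_j$ for $j\in I$.

Write $[b]_+=\max(b,0)$. \emph{Mutation} $\mu_k$ at $k\notin I_0$ negates row and column $k$ of $B$ and replaces the other entries by
\[
b'_{jl}=b_{jl}+[b_{jk}]_+b_{kl}+b_{jk}[-b_{kl}]_+.
\]
The tori of $\Si$ and $\mu_k\Si$ are related by the birational maps
\begin{gather*}
A_k'=A_k^{-1}\Bigl(\prod_lA_l^{[b_{kl}]_+}+\prod_lA_l^{[-b_{kl}]_+}\Bigr),\qquad A'_j=A_j\quad(j\ne k),\\
X_k'=X_k^{-1},\qquad X_j'=X_jX_k^{[b_{jk}]_+}(1+X_k)^{-b_{jk}}\quad(j\ne k).
\end{gather*}
The schemes $\CA_{|\Si|}$ and $\CX_{|\Si|}$ are glued from the tori of all seeds reached from $\Si$ by mutations. Any two tori are glued along the largest open sets on which the birational map between them is an isomorphism \cite{FG09,GHK15}. The \emph{upper cluster algebra} is $\BC[\CA_{|\Si|}]$, the intersection of all the Laurent rings $\BC[\CA_{\Si'}]$. The brackets $\{X_j,X_k\}=b_{jk}d_kX_jX_k$ define a Poisson structure on $\CX_{|\Si|}$ \cite{FG09}.

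\begin{prop}[{\cite[Corollary 1.9]{BFZ05}}]\label{prop:BFZ}
If the unfrozen rows of $B$ are linearly independent, then $\BC[\CA_{|\Si|}]=\BC[\CA_\Si]\cap\bigcap_{k\notin I_0}\BC[\CA_{\mu_k\Si}]$.
\end{prop}

This is proved there over $\mathbb Z$. It passes to $\BC$ because extension of scalars commutes with finite intersections.

Suppose $M$ is a matrix supported on $I_0\times I_0$ such that $\wt B=B+M$ is integral. Keeping $M$ fixed, $\wt B$ mutates by the same rule as $B$, and so stays integral. Every seed $\Si'$ reached from $\Si$ therefore has a homomorphism $p_M:\CA_{\Si'}\to\CX_{\Si'}$, given by $p_M^*X_j=\hat X_j:=\prod_lA_l^{\wt b_{jl}}$ in the coordinates and matrix of $\Si'$. We recall the standard computation of \cite{FZ07,FG09}.

\begin{lemma}\label{lem:pM}
The homomorphisms $p_M$ commute with mutations.
\end{lemma}
\begin{proof}
Clearly $\hat X_k'=\hat X_k^{-1}$. Since $A_k'=A_k^{-1}(1+\hat X_k)\prod_lA_l^{[-b_{kl}]_+}$, for $j\neq k$ we have
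\[
\hat X_j'=(A_k')^{-b_{jk}}\prod_{l\ne k}A_l^{\wt b_{jl}+[b_{jk}]_+b_{kl}+b_{jk}[-b_{kl}]_+}=\hat X_j\hat X_k^{[b_{jk}]_+}(1+\hat X_k)^{-b_{jk}}.\qedhere
\]
\end{proof}

\subsection{The Seed of a Word}

Return to the word $\bi$, with $I$, $B$, and $M$ as in Section~\ref{sec:coords}. Declare $k$ frozen if $k<0$ or $k^+>m$, and give the index $k$ the multiplier $d_{|i_k|}$. By Lemma~\ref{lem:B} this defines a seed $\Si=\Si_\bi$. We identify $\CX_\Si$ with $\CX_\bi$. The standard Poisson structure on $G_\Ad$ is recalled in Section~\ref{sec:Poisson}.

\begin{thm}[Williams]\label{thm:main}
Let $G$ be a symmetrizable Kac-Moody group, $\bi$ a double reduced word for $(u,v)\in W\times W$, and $\Si=\Si_\bi$.
\begin{enumerate}
\item There is a regular map $a_{|\Si|}:\CA_{|\Si|}\to G^{u,v}$ that pulls the minors $A_k$ back to the cluster variables of $\Si$ and identifies $\BC[G^{u,v}]$ with the upper cluster algebra $\BC[\CA_{|\Si|}]$.
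\item The map $x_\bi$ extends to a regular Poisson map $x_{|\Si|}:\CX_{|\Si|}\to G^{u,v}_\Ad$.
\item The matrix $B+M$ is integral and defines a regular map $p_M:\CA_{|\Si|}\to\CX_{|\Si|}$. With $p_G=\pi\circ\iota\circ\zeta^{u,v}$, the following square commutes:
\[
\begin{tikzcd}
\CA_{|\Si|}\arrow{r}{a_{|\Si|}}\arrow{d}[swap]{p_M}&G^{u,v}\arrow{d}{p_G}\\
\CX_{|\Si|}\arrow{r}{x_{|\Si|}}&G^{u,v}_\Ad.
\end{tikzcd}
\]
\end{enumerate}
\end{thm}

Integrality was shown in Lemma~\ref{lem:B}. The remaining assertions are Theorems~\ref{thm:A}, \ref{thm:X}, and~\ref{thm:Poisson}.

\subsection{Mutations of Generalized Minors}

By Proposition~\ref{prop:primes}(2) we may identify $\CA_\Si$ with $Y^\circ$. All cluster variables then become elements of the fraction field of $R$.

\begin{prop}\label{prop:exchange}
For every unfrozen $k$ we have $A_k'=F_kz_{k^+}+f_k'$, where $f'_k\in R_{k^+-1}$ and $F_k$ is a monomial in the $A_j$ with $j<k^+$ and $j\ne k$. In particular $A_k'$ lies in $R$ and is not divisible by $A_k$.
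\end{prop}
\begin{proof}
Write $i=|i_k|$, $n=k^+-1$, and $D_l=D_{i,l}$, so that $D_{k^+}=D_n$. By the proof of Proposition~\ref{prop:XA}, the monomial $\hat X_k$ is obtained by substituting \eqref{eq:PQ} into \eqref{eq:nu}:
\begin{align*}
\hat X_k&=P_kQ_k^{-\ep_k}\cdot\prod_{k<l\le n}P_l^{C_{|i_l|,i}}\cdot P_{k^+}Q_{k^+}^{\ep_{k^+}}\\
&=\Bigl(\frac{A_{k^-}}{D_k^{1/2}}\Bigr)^{\ep_k}\cdot\prod_{k<l\le n}\Bigl(\frac{D_l}{D_{l-1}}\Bigr)^{\ep_l/2}\cdot\Bigl(\frac{D_n^{1/2}}{A_{k^+}}\Bigr)^{\ep_{k^+}}.
\end{align*}
Multiplying by $1=D_k^{1/2}\cdot\prod_l(D_l/D_{l-1})^{1/2}\cdot D_n^{-1/2}$ removes the square roots:
\begin{equation}\label{eq:Xhat}
\hat X_k=A_{k^-}^{\ep_k}D_k^{[\ep_k<0]}\cdot\prod_{k<l\le n}\Bigl(\frac{D_l}{D_{l-1}}\Bigr)^{[\ep_l>0]}\cdot\Bigl(A_{k^+}^{\ep_{k^+}}D_n^{[\ep_{k^+}<0]}\Bigr)^{-1}.
\end{equation}

We evaluate this in the fraction field of $R/(A_k)$, where the $A_j$ with $j\ne k$ are nonzero by Proposition~\ref{prop:primes}(4). By \eqref{eq:constant} and Proposition~\ref{prop:primes}(3), in this field
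\[
\rho_i(g_l)=\begin{pmatrix}0&\la_l\\ \la'_l&*\end{pmatrix},\qquad\la_l\la_l'=-D_l\neq0\qquad(k\le l\le n).
\]
Parts (1) and (2) of Lemma~\ref{lem:rho} give the effect of each letter from $k$ to $k^+$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{position}&\text{positive letter}&\text{negative letter}\\ \hline
k&\la_k=A_{k^-}&\la'_k=-A_{k^-}\\
k<l\le n&\la'_l=\la'_{l-1}&\la_l=\la_{l-1}\\
k^+&A_{k^+}=-\la_n&A_{k^+}=\la_n'
\end{array}
\]
Eliminate $\la'_l$ using $\la_l\la'_l=-D_l$. The three rows then say that the three factors of \eqref{eq:Xhat} are $\la_k$, $\prod_l\la_l/\la_{l-1}$, and $(-\la_n)^{-1}$. Hence $\hat X_k=-1$ in this field. This means that $A_k$ divides the exchange binomial, so $A_k'\in R$.

By \eqref{eq:Xhat}, the binomial has the form $F_kA_{k^+}+F_k'$, where $F_k$ and $F_k'$ are monomials in the $A_j$ with $j<k^+$ and $j\ne k$. Substituting $A_{k^+}=A_kz_{k^+}+f_{k^+}$ gives $A_k'=F_kz_{k^+}+f_k'$ with $f_k'=(F_kf_{k^+}+F_k')/A_k$. This element lies in $R$ and in the fraction field of $R_n$, hence in $R_n$. Finally, $A_k$ does not divide the leading coefficient $F_k$.
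\end{proof}

\begin{example}
Take $G=SL_3$, $\bi=(1,-2,2,1)$, and $k=1$. Then $A_{-1},A_1,A_4$ are the entries $x_{13},x_{12},x_{11}$, while $A_2,A_3$ are the minors $\De_{13,23},\De_{13,12}$. On the divisor $x_{12}=0$ the table reads $\la_1=\la_2=A_{-1}$, then $\la_3=\la_2A_3/A_2$, and finally $\la_3=-A_4$. So $A_1$ divides $A_{-1}A_3+A_2A_4$. The quotient is $\De_{13,13}$.
\end{example}

\begin{thm}\label{thm:A}
We have $\BC[G^{u,v}]=\BC[\CA_{|\Si|}]$. Consequently the inclusion $\CA_\Si=Y^\circ\subset G^{u,v}$ extends to a regular map $a_{|\Si|}:\CA_{|\Si|}\to G^{u,v}$.
\end{thm}
\begin{proof}
By \eqref{eq:Xhat}, the last nonzero entry in an unfrozen row $k$ of $B$ is in column $k^+$. These rows are therefore independent. By Proposition~\ref{prop:BFZ} it suffices to show that $\BC[G^{u,v}]=L\cap\bigcap_{k\notin I_0}L_k$, where $L=\BC[\CA_\Si]$ and $L_k=\BC[\CA_{\mu_k\Si}]$.

We have $R\subset L$ by Proposition~\ref{prop:primes}(2). The ring $L_k$ contains $R_0$ and every $A_j$, and each $A_j$ with $j\ne k$ is invertible in it. The formulas
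\[
z_l=(A_l-f_l)/A_{l^-}\quad(l\ne k^+),\qquad z_{k^+}=(A_k'-f_k')/F_k
\]
show by induction on $l$ that $R_l\subset L_k$. The frozen variables are invertible in $L$ and in each $L_k$, so \eqref{eq:ring} gives one inclusion.

Conversely, write an element of the intersection as a fraction over $R$ in lowest terms. Since it lies in $L$, the only primes that can divide its denominator are $A_1,\dots,A_m$. Since it lies in $L_k$, and $A_k$ divides neither $A_k'$ nor any other $A_j$, the prime $A_k$ does not occur for unfrozen $k$. So the element lies in $\BC[G^{u,v}]$ by \eqref{eq:ring}.

As $G^{u,v}$ is affine, $a_{|\Si|}$ is the canonical map $\CA_{|\Si|}\to\Spec\BC[\CA_{|\Si|}]$.
\end{proof}

\begin{remark}
The word needs to be reduced only to identify $Y$ with $G^{u,v}$. For an arbitrary word in the letters $\pm1,\dots,\pm r$, the same argument shows that $\BC[Y]$ is the upper cluster algebra of $\Si_\bi$. This is the generality of the double Bott-Samelson cells of \cite{SW21}.
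\end{remark}

\subsection{Mutations of $\CX$-coordinates}

\begin{thm}\label{thm:X}
The homomorphisms $p_M$ glue to a regular map $\CA_{|\Si|}\to\CX_{|\Si|}$. The map $x_\bi$ extends to a regular map $x_{|\Si|}:\CX_{|\Si|}\to G_\Ad^{u,v}$, and $x_{|\Si|}\circ p_M=p_G\circ a_{|\Si|}$.
\end{thm}
\begin{proof}
Proposition~\ref{prop:XA} says that $x_\bi\circ p_M=p_G$ on $\CA_\Si=Y^\circ$. Since $p_G$ has finite fibers, $p_M:\CA_\Si\to\CX_\Si$ is an isogeny. In particular it is surjective, so $x_\bi$ takes values in $G^{u,v}_\Ad$. This variety is affine, being a finite quotient of $G^{u,v}$.

By Lemma~\ref{lem:pM}, $p_M:\CA_{\Si'}\to\CX_{\Si'}$ is dominant for every seed $\Si'$ reached from $\Si$, hence is again an isogeny. Isogenies are \'etale. So a rational map $f$ from $\CX_{\Si'}$ to an affine variety is regular at $p_M(\xi)$ whenever $f\circ p_M$ is regular at $\xi$.

Apply this first to the birational maps between two $\CX$-tori, in both directions. By Lemma~\ref{lem:pM}, $p_M$ carries the overlap of two $\CA$-tori into the overlap of the corresponding $\CX$-tori, so the maps $p_M$ glue. Next apply it to $x_\bi$, viewed as a rational map on $\CX_{\Si'}$. Its composite with the surjection $p_M$ is $p_G\circ a_{|\Si|}$, which is regular on $\CA_{\Si'}$ by Theorem~\ref{thm:A}. Hence $x_\bi$ is regular on every $\CX_{\Si'}$. These extensions agree on overlaps, and satisfy the stated identity, by density.
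\end{proof}

\subsection{The Poisson Bracket}\label{sec:Poisson}

The group $G$ has a standard Poisson-Lie structure, which descends to $G_\Ad$ and for which the double Bruhat cells are Poisson subvarieties \cite{Wil13b}. Multiplication is a Poisson map, $H$ is a Poisson subgroup with zero bracket, and $\varphi_i$ is Poisson when the matrix entries of $SL_2$ satisfy
\begin{gather*}
\{x_{11},y\}=\tfrac{d_i}2x_{11}y,\qquad\{y,x_{22}\}=\tfrac{d_i}2yx_{22}\qquad(y=x_{12},\,x_{21}),\\
\{x_{12},x_{21}\}=0,\qquad\{x_{11},x_{22}\}=d_ix_{12}x_{21}.
\end{gather*}
In particular the two Borel subgroups of $SL_2$ are Poisson subgroups. On each of them $\{P,Q\}=\frac{d_i}2PQ$ in the coordinates of $\gamma_{\pm i}$.\footnote{The overall sign is a convention. Ours is the one used in the computation in \cite{Wil13a}, although the table of brackets displayed in the arXiv version of that paper has the opposite sign. With that sign $x_{|\Si|}$ would be anti-Poisson.}

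\begin{thm}\label{thm:Poisson}
The map $x_{|\Si|}$ is Poisson.
\end{thm}
\begin{proof}
By density it suffices to treat $x_\bi$. Give the torus $H\times(\BC^*)^{2m}\times H$ the bracket with $\{P_l,Q_l\}=\frac12d_{|i_l|}P_lQ_l$ and all other brackets of coordinates zero. Let $\nu$ be the map from this torus to $\CX_\Si$ defined by \eqref{eq:nu}. By Lemma~\ref{lem:nu}, $x_\bi\circ\nu$ is given by multiplication in the group, so it is Poisson. The map $\nu$ is surjective, since by the proof of Proposition~\ref{prop:XA} its image contains $p_M(\CA_\Si)=\CX_\Si$. It remains to show that $\nu$ is Poisson. From \eqref{eq:nu},
\[
\frac{\{X_j,X_k\}}{X_jX_k}=\frac12\sum_ld_{|i_l|}\bigl(C_{|i_l|,|i_j|}\eta_{jl}\kappa_{kl}-C_{|i_l|,|i_k|}\kappa_{jl}\eta_{kl}\bigr).
\]
Again we may replace $|i_l|$ by $|i_k|$ in the first term and by $|i_j|$ in the second. Since $d_{|i_j|}C_{|i_j|,|i_k|}=d_{|i_k|}C_{|i_k|,|i_j|}$, equation \eqref{eq:B} shows that the right side is $b_{jk}d_{|i_k|}$.
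\end{proof}

\end{document}
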